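# Counting the flux-driven level crossings of interacting tunneling systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonalization of up to twenty two-level systems with an XY interaction has indicated that the ground state of $N$ such systems undergoes $N$ level crossings per flux quantum. We prove results of this kind for arbitrarily large $N$, with interaction strengths that do not depend on $N$. For the isotropic XY chain there is an open set of couplings with at least $N$ crossings. For a strongly anisotropic XY chain there are exactly $N$ crossings, in every realization of bounded disorder. The uniform isotropic ring has at least of order $N^{1/3}$ crossings at a suitable asymmetry energy. The first two results follow from an exact representation of the tunnel splitting of an interacting chain as a tridiagonal determinant.

## I. Introduction

The low-temperature behavior of glasses is usually described by two-level tunneling systems (TLS's) [1]. In some multicomponent glasses the dielectric response depends on very weak magnetic fields [2]. Kettemann, Fulde and Strehlow related this to an Aharonov-Bohm phase in the tunneling amplitude [3]. Their fit requires a very large effective charge, and hence the collective motion of many TLS's. Nuclear quadrupole moments were later proposed as another source of field dependence [4]. Here we are concerned only with the flux model.

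Langari [5] studied $N\le 20$ TLS's coupled by an XY interaction. For even $N$ he found $N$ crossings of the two lowest levels per flux quantum, and took this as the signature of coherent motion. He also estimated the tunneling amplitude needed to see all crossings, and found that averaging over broad disorder removes the oscillations.

The same crossings have since been computed for spin chains [6] and observed in chains of adatoms [7]. They can be counted exactly for a single biaxial spin [8] and for free-fermion chains, including disordered ones [9]. For the interacting model, the crossing at the factorizing field is known exactly [10,11]. Vionnet, Kumar and Mila [12] used numerics and mean-field theory to argue that an anisotropic chain has $N$ crossings. Maceira, Mila and Müller [13] obtained all $N$ from the lowest nonvanishing order of perturbation theory at fixed $N$.

These arguments do not control large $N$ at fixed coupling. The splitting is exponentially small, the neglected relative corrections grow with $N$, and the spacing of the crossings tends to zero. To our knowledge, it has not been proved for these interacting chains that the number of crossings is even unbounded.

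We sum the perturbation series to all orders and prove the following.

* The isotropic Hamiltonian of Ref. [5] has at least $N$ crossings for an $N$-independent open set of couplings (Theorem 1).
* With uniform couplings it has at least of order $N^{1/3}$ crossings when the asymmetry energy is near saturation (Theorem 2).
* The chain of Refs. [12,13] has exactly $N$ crossings in an $N$-independent range of anisotropy, for arbitrary bounded disorder (Theorem 4).

We do not prove that the uniform isotropic chain has exactly $N$ crossings.

Section II defines the model. Section III counts the crossings of an auxiliary chain. Section IV treats the XY Hamiltonian, and Sec. V concludes.

## II. Interaction model

On a connected bipartite graph with $N$ sites, consider

$$
H=\frac12\sum_j\left(\Delta\,\sigma_j^z+g_j\,t\,\sigma_j^x\right)+\sum_{\langle ij\rangle}J_{ij}\left(\eta\,\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y\right),\qquad t=\Delta_0\cos\frac{\pi\phi}{\phi_0}. \tag{1}
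$$

Each bond is counted once, and $J_{ij},g_j,\eta>0$. Reference [5] has $\eta=1$. As the flux $\phi$ increases from $0$ to $\phi_0$, the amplitude $t$ runs once through $[-\Delta_0,\Delta_0]$. We therefore count crossings as a function of $t$.

Put $X_j=-\sigma_j^x$ and $Z_j=\pm\sigma_j^y$, with opposite signs on the two sublattices. For $\Delta=0$,

$$
H=-\sum_jh_jX_j+\sum_{\langle ij\rangle}J_{ij}\left(\eta X_iX_j-Z_iZ_j\right),\qquad h_j=\tfrac12 g_jt. \tag{2}
$$

This commutes with the parity $P=\prod_jX_j$. In the eigenbasis of the $X_j$, the off-diagonal elements are nonpositive and connect all states of equal parity. By the Perron-Frobenius theorem, each sector $P=\pm1$ has a unique lowest state $|\pm\rangle$, with positive amplitudes. Call its energy $E_\pm$ and define

$$
\tau=\tfrac12(E_--E_+).
$$

The ground state is degenerate exactly when $\tau=0$. A *simple crossing* is a simple zero of $\tau(t)$. At such a point the two lowest levels cross with different slopes.

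## III. An auxiliary chain of cells

Consider an open chain of $L$ cells. Cell $j$ carries Pauli operators $X_j,Z_j$ and an internal label $n_j$ with finitely many values. Let

$$
H=\sum_{j<L}J_j(1-Z_jZ_{j+1})+\sum_je_j(n_j)+\sum_jV_j,\qquad V_j=-h_jX_j+K_jX_jX_{j+1}+r_jR_j, \tag{3}
$$

with $V_L=-h_LX_L$. We assume $J_j\ge1$, $e_j(0)=0$, and $e_j(n)\ge1$ for $n\ne0$. The operator $R_j$ acts on cells $j,j+1$ and commutes with $P=\prod_iX_i$.

For a basis state $s$ of these two cells, labelled by the $Z$'s and $n$'s, let $\nu(s)$ be the number of cells with $n\neq0$. We assume that, for some $\theta>0$ and all $j$ and $s$,

$$
\sum_{s'}\theta^{\nu(s')-\nu(s)}\,|\langle s'|R_j|s\rangle|\le 1+e_j(n_j)+e_{j+1}(n_{j+1}). \tag{4}
$$

We define $E_\pm$ and $\tau$ as before.

**Proposition.** *Fix $b\ge1$. Let $J_j,k_j,g_j\in[1,b]$ and $f_j\in[-b,b]$, and set*

$$
h_j=\epsilon(g_jx+f_j),\qquad K_j=\epsilon^2k_j,\qquad r_j=\epsilon^6 .
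$$

*Let $R_j$ be affine in $x$, Hermitian for real $x$, and obey (4) for complex $|x|\le4b+1$. There are $\epsilon_0$ and $C$, depending only on $b$, such that for $0<\epsilon\le\epsilon_0$ and every $L$ the following holds on $[-4b,4b]$.*

1. *The function $\tau(x)$ has exactly $L$ zeros, all simple, and $|\tau|\le(C\epsilon)^L$.*
2. *Taken in order, the zeros lie within $C\epsilon^2$ of those of $\det\mathcal J_0(x)$. Here $\mathcal J_0$ is the symmetric tridiagonal matrix with diagonal $g_jx+f_j$ and off-diagonal $\sqrt{k_jJ_j}$.*

The proof occupies the next three subsections.

### A. Convergence uniformly in the length

We use the Kirkwood-Thomas method in its creation-operator form [14]. We give the estimate in full because (4) is only a relative bound.

**Lemma 1.** *Let $\rho=10^{-7}$. The energies $E_\pm$ extend to holomorphic functions on the polydisc $|h_j|,|K_j|,|r_j|\le\rho$, where $|E_\pm|\le L$. They are also holomorphic in any parameter on which the $R_j$ depend holomorphically, subject to (4). For real couplings and Hermitian $R_j$ they are the nondegenerate lowest eigenvalues of the two sectors.*

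*Proof.* Fix the parity. Label the states of the sector by the $n_j$ and the domain walls $w_j=(1-Z_jZ_{j+1})/2$, with $w_L=0$. Multiply each basis vector by $\theta^{-1}$ for every nonzero $n_j$.

Regard $(w_j,n_j)$ as the state of a new site $j$, called empty if both entries vanish. The unperturbed part $H_0$ of (3) is a sum of site energies $\mathcal E_j=2J_jw_j+e_j(n_j)$, which are at least 1 on occupied sites. For a configuration $\gamma$, let $\mathcal E(\gamma)$ be its energy and $\mathcal E_B(\gamma)$ the part due to a set $B$ of sites.

Since $V_j$ commutes with $P$, it acts only on $B_j=\{j-1,j,j+1\}$. By (4), the $\ell^1$ norm of $V_j|\gamma\rangle$ is at most $3\rho[1+\mathcal E_{B_j}(\gamma)]$.

Let $a_\gamma^\dagger$ be the product of the operators $|\gamma_i\rangle\langle0|_i$ over the occupied sites of $\gamma$. These operators commute with each other. Put

$$
U=\sum_{\gamma\ne0}u_\gamma a_\gamma^\dagger,\qquad \|U\|=\max_i\sum_{\gamma:\gamma_i\ne0}\mathcal E(\gamma)|u_\gamma| .
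$$

We have $e^{-U}H_0e^U=H_0+[H_0,U]$. Hence $e^U|0\rangle$ is an eigenvector of $H$ if $U=\Phi(U)$, where

$$
\Phi(U)_\gamma=-\frac1{\mathcal E(\gamma)}\sum_j\left(e^{-U}V_je^U|0\rangle\right)_\gamma .
$$

In the $j$th term, all $a^\dagger_\gamma$ that do not meet $B_j$ cancel. Suppose $\|U\|\le1$ and define

$$
m_j=\sum_\gamma\mathcal E_{B_j}(\gamma)|u_\gamma|,\qquad m_{ji}=\sum_{\gamma:\gamma_i\neq0}\mathcal E_{B_j}(\gamma)|u_\gamma| .
$$

Then $m_j\le3$ and $\sum_jm_{ji}\le3$.

Expand both exponentials. Each remaining factor has $\mathcal E_{B_j}\ge1$, so $1+\sum_k\mathcal E_{B_j}(\gamma^k)\le\prod_k2\mathcal E_{B_j}(\gamma^k)$. The $\ell^1$ norms of all terms therefore add up to at most $3\rho e^{3m_j}$. The terms containing a factor that occupies site $i$ contribute at most $9\rho\,m_{ji}e^{3m_j}$.

Site $i$ can be occupied in the result only if $i\in B_j$ or such a factor is present. Thus

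$$
\|\Phi(U)\|\le(9+27)\,e^9\rho<\tfrac18 .
$$

Cauchy's estimate gives $\|\Phi'\|\le1/4$ on the ball $\|U\|\le1/2$. So $\Phi$ has a unique fixed point there, which is holomorphic in the parameters. The eigenvalue $E=\sum_j(V_je^U|0\rangle)_0$ obeys $|E|\le3\rho e^9L\le L$.

Let $\Pi$ remove the vacuum component. The derivative of the map

$$
U\mapsto\Pi e^{-U}He^U|0\rangle=H_0\,(U-\Phi(U))|0\rangle
$$

at the fixed point is $\Pi(e^{-U}He^U-E)\Pi$. It is invertible because $\|\Phi'\|<1$, so $E$ is a simple eigenvalue. When a Hermitian perturbation is switched on linearly, $E$ starts as the lowest eigenvalue and stays simple. It therefore stays lowest. ∎

### B. Factorization at a bond

Let $\tau_{[i,j]}$ be the splitting of the subchain of cells $i,\dots,j$, viewed as a power series in the $h$'s, $K$'s and $r$'s. In a monomial, assign weights to the cells as follows:

* each factor $h_j$ adds 1 to cell $j$;
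* each factor $K_j$ adds 1 to cells $j$ and $j+1$;
* each factor $r_j$ adds 3 to cells $j$ and $j+1$.

A cell of weight 1 is *light*. The bond $(j,j+1)$ is a *cut* if both its cells are light and $K_j$ does not occur. We write $[F]\tau$ for the coefficient of the monomial $F$.

**Lemma 2.** *(a) In a monomial with nonzero coefficient, every cell is light or has weight at least 3.*

*(b) Suppose $(j,j+1)$ is a cut of $F=F_1F_2$, where $F_1$ and $F_2$ contain the variables to its left and right. Then*

$$
[F]\,\tau_{[i,l]}=\frac1{J_j}\,[F_1]\tau_{[i,j]}\;[F_2]\tau_{[j+1,l]} . \tag{5}
$$

*Proof.* It suffices to take small real couplings and real $x$. The statements extend to complex $x$ by analyticity.

(a) If $r_{j-1}$ or $r_j$ occurs, cell $j$ has weight at least 3. Otherwise set $r_{j-1}=r_j=0$. Conjugation by $Z_j$ reverses $h_j$, $K_{j-1}$, $K_j$ and $P$, and so reverses $\tau$. The weight of cell $j$ is therefore odd.

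(b) The monomial contains exactly one of $h_j,K_{j-1}$, to the first power. Call this variable $y_1$ and its operator $W_1$. Define $y_2$ and $W_2$ in the same way at cell $j+1$. Setting the other variables at these two cells to zero leaves

$$
H=H_1+H_2+J_j(1-Z_jZ_{j+1})+y_1W_1+y_2W_2 .
$$

Shift $H_1$ and $H_2$ so that their lowest energies vanish.

The left Hamiltonian $H_1$ commutes with $Z_j$ and with the parity of the left part, and these two operators anticommute. Its lowest level is thus a doublet $|{\uparrow}\rangle_1,|{\downarrow}\rangle_1$ with $Z_j=\pm1$, exchanged by that parity. The same holds on the right. First-order perturbation theory gives

$$
\partial_{y_1}\tau_{[i,j]}=-\kappa_1,\qquad \partial_{y_2}\tau_{[j+1,l]}=-\kappa_2,\qquad \kappa_a=\langle{\downarrow}|W_a|{\uparrow}\rangle_a\in\mathbb R .
$$

The unperturbed sector ground states of the whole chain are $\Psi_\pm=(|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle)/\sqrt2$. Each $W_a$ reverses $Z_jZ_{j+1}$. So, at $y_1=y_2=0$,

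$$
\partial_{y_1}\partial_{y_2}E_\pm=-2\,\mathrm{Re}\,\langle W_1\Psi_\pm|(H_1+H_2+2J_j)^{-1}|W_2\Psi_\pm\rangle .
$$

Now $H_1W_2\Psi_\pm=0$, $H_2W_1\Psi_\pm=0$ and $[H_1,H_2]=0$. The resolvent can therefore be replaced exactly by $1/(2J_j)$. Since $\langle\Psi_\pm|W_1W_2|\Psi_\pm\rangle=\pm\kappa_1\kappa_2$, we obtain $\partial_{y_1}\partial_{y_2}\tau_{[i,l]}=\kappa_1\kappa_2/J_j$. Expanding in the remaining variables gives (5). ∎

### C. Reduction to a tridiagonal determinant

We decompose each monomial at its cuts, in the manner of the renewal equations of Ornstein-Zernike theory [15]. Below, $C$ denotes constants that depend only on $b$, and $|x|\le4b+1$.

Let $I_{[i,j]}$ be the sum of the terms of $\tau_{[i,j]}$ that have no cut, with cell $i$ light if $i>1$ and cell $j$ light if $j<L$. For $0<j<L$, let $S_j$ be the sum of the terms of $\tau_{[1,j]}$ in which cell $j$ is light. Put $S_L=\tau$ and $S_0=J_0=1$. Sorting the terms by their last cut and using (5) gives

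$$
S_j=\sum_{i=1}^j S_{i-1}\,I_{[i,j]}/J_{i-1}.
$$

With $v_0=1$ and $v_j=\epsilon^{-j}J_1\cdots J_{j-1}S_j$, this becomes

$$
v_j=\sum_{\ell=1}^j\omega_{j,\ell}\,v_{j-\ell},\qquad \omega_{j,\ell}=\epsilon^{-\ell}J_{j-\ell+1}\cdots J_{j-1}\,I_{[j-\ell+1,j]} . \tag{6}
$$

**Size of the coefficients.** A variable of total weight $w$ has modulus at most $\rho(C\epsilon/2)^w$, and a subchain of $\ell$ cells has at most $3\ell$ variables. By Lemma 1 and Cauchy's inequalities, its terms of total weight at least $D$ have absolute sum at most $\ell\,8^\ell(C\epsilon)^D$, provided $C\epsilon\le1$.

Three consecutive light cells always contain a cut, because the middle cell admits at most one factor $K$. By Lemma 2(a), a monomial without cuts therefore has total weight at least $\ell+2\lfloor\ell/3\rfloor$.

For $\ell=1$ the only term of weight below 3 is $h_j$. For $\ell=2$ the only term without a cut and of weight below 4 is $-K_{j-1}$. Hence

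$$
\omega_{j,1}=g_jx+f_j+O(\epsilon^2),\quad \omega_{j,2}=-k_{j-1}J_{j-1}+O(\epsilon^2),\quad |\omega_{j,\ell}|\le C^\ell\epsilon^{2\lfloor\ell/3\rfloor}\ \ (\ell\ge3). \tag{7}
$$

**Removing the long terms.** We claim that $v_1=\alpha_1$ and, for $j\ge2$,

$$
v_j=\alpha_jv_{j-1}-\beta_jv_{j-2}, \tag{8}
$$

where $\alpha_j,\beta_j$ are analytic in $x$, real for real $x$, and

$$
|\alpha_j-g_jx-f_j|\le C_1\epsilon^2,\qquad|\beta_j-k_{j-1}J_{j-1}|\le C_1\epsilon^2 .
$$

For $j\le2$ this is (7). Suppose it holds for all $i<j$, and let $C_1\epsilon^2\le1/2$. Then $|\beta_i|\ge1/2$, so the recursion can be run backwards: $v_{i-2}=(\alpha_iv_{i-1}-v_i)/\beta_i$. This gives

$$
v_{j-\ell}=p_\ell v_{j-1}+q_\ell v_{j-2},\qquad|p_\ell|+|q_\ell|\le\Lambda^\ell ,
$$

where $\Lambda$ depends on $b$ but not on $C_1$. Substitution in (6) yields (8) with

$$
\alpha_j=\omega_{j,1}+\sum_{\ell\ge3}\omega_{j,\ell}p_\ell,\qquad\beta_j=-\omega_{j,2}-\sum_{\ell\ge3}\omega_{j,\ell}q_\ell .
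$$

For small $\epsilon$, both sums are bounded by $\sum_{\ell\ge3}(C\Lambda)^\ell\epsilon^{2\lfloor\ell/3\rfloor}=O(\epsilon^2)$, independently of $j$ and $C_1$. Choosing first $C_1$ and then $\epsilon_0$ closes the induction.

**Counting the zeros.** For real $x$ we have $\beta_j>0$, and (8) gives the exact formula

$$
\tau(x)=\frac{\epsilon^L}{J_1\cdots J_{L-1}}\,\det\mathcal J(x). \tag{9}
$$

Here $\mathcal J$ is real, symmetric and tridiagonal, with diagonal $\alpha_j$ and off-diagonal $\sqrt{\beta_j}$.

On $[-4b,4b]$, both $\mathcal J-\mathcal J_0$ and, by Cauchy's estimate, its derivative have norm $O(\epsilon^2)$. Thus $\mathcal J'\ge1/2$, and every eigenvalue of $\mathcal J$ increases with slope at least $1/2$. The eigenvalues are distinct, because the off-diagonal elements do not vanish. By diagonal dominance they are all negative at $x=-4b$ and all positive at $x=4b$.

Each eigenvalue therefore vanishes exactly once, and no two vanish at the same $x$. This gives $L$ simple zeros. The eigenvalues of $\mathcal J$ and $\mathcal J_0$ differ by $O(\epsilon^2)$, so their zeros do too. The bound on $|\tau|$ follows from (9). This proves the Proposition. ∎

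## IV. The XY Hamiltonian

### A. One dimensional isotropic model

The isotropic chain has no small anisotropy. We generate one by a finite number of block-spin steps.

**Theorem 1.** *Let $\eta=1$, $g_j=1$ and $\Delta=0$. There is a sequence of positive nearest-neighbor couplings, periodic with some period $M$, such that the open chain has at least $N$ simple crossings for every $N=ML$ with $L\ge2$. They lie in an interval of $t$ that does not depend on $N$.*

*There is also a $\delta>0$, independent of $N$, such that this remains true after each $g_j$, and each XY coupling of range at most $M$, is changed by at most $\delta$.*

*Proof.* **Step 1: one block.** A block is an open chain (2) with $\eta=1$, uniform field $h=t/2$ and mirror-symmetric couplings. At a simple crossing $h^*$, define operators on the ground doublet by $\hat X|\pm\rangle=\pm|\pm\rangle$ and $\hat Z|\pm\rangle=|\mp\rangle$. Projection on the doublet gives

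$$
Z_{\rm end}\to m\hat Z,\qquad X_{\rm end}\to\xi_0+\xi\hat X,\qquad\sum_jX_j\to{\rm const}+\tau'\hat X .
$$

Here $m>0$, $|\xi_0|\le1$ and $\tau'=d\tau/dh\ne0$. The numbers are the same at both ends, because the Perron-Frobenius vectors are mirror symmetric. Put $\zeta=\xi^2/m^2$. A single site has one crossing, with $m=\zeta=1$.

Take a crossing with $\zeta>0$. Join two copies of the block by a bond $\kappa$, and put $h=h^*+\kappa y$. To first order in $\kappa$ and up to a constant, the four lowest levels are $\kappa$ times those of

$$
-m^2\hat Z_1\hat Z_2+\xi^2\hat X_1\hat X_2-u(\hat X_1+\hat X_2),\qquad u=\tau'y-\xi_0\xi .
$$

The lowest even level is $\xi^2-\sqrt{4u^2+m^4}$ and the lowest odd level is $-\xi^2-m^2$. They cross with different slopes at $u=\pm m^2\sqrt{\zeta(1+\zeta)}$. Each is nondegenerate in its sector, so $\tau/\kappa$ is analytic in $(\kappa,y)$ at $\kappa=0$. Both crossings therefore persist for small $\kappa>0$.

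As $\kappa\to0$ the crossing states become

$$
\cos\chi\,|{+}{+}\rangle+\sin\chi\,|{-}{-}\rangle,\qquad(|{+}{-}\rangle+|{-}{+}\rangle)/\sqrt2,\qquad\sin2\chi=\frac1{1+2\zeta}.
$$

At the outer ends, $m$ is multiplied by $(\cos\chi+\sin\chi)/\sqrt2$ and $\xi$ by $\frac12\cos2\chi$. In this limit,

$$
m^2\to m^2\,\frac{1+\zeta}{1+2\zeta},\qquad\zeta\to\frac{\zeta^2}{1+2\zeta}. \tag{10}
$$

Starting from a single site, $k$ iterations give $\zeta=1/(2^{2^k}-1)$ and $m^2=(1+\zeta)/2$.

Let $\epsilon_0$ be the constant of the Proposition for $b=4$. Fix $k$ so large that this value of $\zeta$ is below $\epsilon_0^2$, and choose the $k$ successive bonds small enough. By continuity of (10), we obtain a fixed block of $M=2^k$ sites with $M$ distinct simple crossings. Each has $m>1/2$ and $0<\zeta<\epsilon_0^2$.

**Step 2: many blocks.** Join $L$ copies of this block by bonds $\kappa$, and fix one of its crossings $h^*$. Set

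$$
\epsilon=\sqrt\zeta,\qquad h=h^*+\kappa m^2\epsilon x/\tau' ,\qquad |x|\le17 .
$$

Each block becomes a cell of Sec. III, with the doublet as $n=0$. The $n$th excited state at $h^*$, of parity $p_n$, is identified with $|\hat X=p_n\rangle\otimes|n\rangle$. Give the unused vector $|\hat X=-p_n\rangle\otimes|n\rangle$ the same energy, and extend all other terms of $H$ by zero on it.

A cell in an unused state stays in that state. Replacing it by the doublet state of equal parity lowers the energy by at least the block gap minus $O(\kappa)$. For small $\kappa$ the enlargement therefore leaves $E_\pm$ unchanged.

After a constant is dropped, $H/(\kappa m^2)$ has the form (3) with

$$
J_j=1,\qquad K_j=\epsilon^2,\qquad h_j=\epsilon(x+f_j),\qquad|f_j|\le2|\xi_0|/m\le4 .
$$

The $e_j(n)$ are the excitation energies of the block divided by $\kappa m^2$. Write the remainder as $\epsilon^6\sum_jR_j$, attaching one-cell terms to an adjacent bond. Each $R_j$ is affine in $x$ and has no matrix elements between states with $\nu=0$. Its column sums are bounded by some $A\ge1$ that is independent of $\kappa$ and $L$.

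Take $\theta=1/(2A)$. If $\nu(s)=0$, the left side of (4) is at most $\theta A=1/2$. Otherwise it is at most $A/\theta^2$, which is smaller than every nonzero $e_j(n)$ once $\kappa$ is small. Thus (4) holds with a margin of at least $1/2$, for a $\kappa$ independent of $L$.

The Proposition gives $L$ simple crossings within $O(\kappa)$ of $h^*$. For small $\kappa$ the $M$ windows are disjoint, which gives $ML=N$ crossings.

The further changes allowed in the theorem conserve parity, are affine in $x$, and involve at most two adjacent cells. For small $\delta$ they can be absorbed in the $R_j$ within the margin. ∎

**Finite asymmetry.** Consider a mirror-symmetric open chain (1) with even $N$. The reflection $\Omega$ commutes with $H$ for every $\Delta$. It exchanges the sublattices, so it reverses $\sum_jZ_j$.

At $\Delta=0$ the states $|\pm\rangle$ are eigenstates of $\Omega$, and positivity gives $\langle+|\sum_jZ_j|-\rangle>0$. Their $\Omega$ eigenvalues are therefore opposite, as was inferred numerically in Ref. [5]. By the implicit function theorem, every simple crossing persists for small $\Delta\ne0$. The range of $\Delta$ obtained in this way may depend on $N$.

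### B. Uniform ring

For uniform couplings we use a different argument, which compares $H$ with free fermions.

**Theorem 2.** *There is a $c>0$ with the following property. Let $N$ be even and let $p$ be an integer with $1\le p\le cN^{1/3}$. The ring (1) with $\eta=g_j=1$, $J_{ij}=J$ and $\Delta=4J\cos(2\pi p/N)$ has at least $2p$ ground-state level crossings in $|t|\le16\pi pJ/N$.*

*Proof.* Set $J=1$ and divide the field equally among the bonds. A bond term plus 2 vanishes on the singlet. On the triplet it equals $4-2S_z^2+(tS_x+\Delta S_z)/2$.

Rotate all spins about $y$, so that $S_z=S_z'\cos\vartheta-S_x'\sin\vartheta$ and $S_x=S_x'\cos\vartheta+S_z'\sin\vartheta$. With $s=\sin\vartheta\ge0$, parametrize $t$ and define $\mu$ by

$$
t=s\left(4+\frac\Delta{\cos\vartheta}\right),\qquad\mu=4-2s^2-\frac\Delta{\cos\vartheta}.
$$

In the basis $S_z'=-1,0,1$ the triplet matrix is

$$
\begin{pmatrix}\mu/2&0&-s^2\\0&4-2s^2&2\sqrt2\,s\cos\vartheta\\-s^2&2\sqrt2\,s\cos\vartheta&4+2s^2-\mu/2\end{pmatrix}.
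$$

Summing over bonds and dropping a constant,

$$
H=K-\mu\hat n-s^2\sum_j(\sigma'^+_j\sigma'^+_{j+1}+{\rm h.c.})+W,\qquad-sK\le W\le sK. \tag{11}
$$

Here $\hat n$ counts the up spins in the rotated frame, and $K$ is four times the sum of the bond projectors on the triplet states $S_z'=0,1$. The bound on $W$ holds because each of its bond terms acts within those two states and has norm at most $2\sqrt2\,s$.

The Jordan-Wigner transformation [16] gives $K=\sum_qD(q)n_q$, with $D(q)=4(1-\cos q)$ and $q$ measured from $\pi$. For $n$ particles, $q\in\frac\pi N(n-1+2\mathbb Z)$. The pair term creates and destroys pairs $(q,-q)$ with amplitude of modulus $2s^2|\sin q|$.

As $\vartheta$ increases from 0, $t$ increases and $\mu$ decreases from $D(2\pi p/N)$. Consider the points where

$$
\mu=D(\pi n/N),\qquad n=2p,\,2p-1,\,\dots,\,p .
$$

Since $\mu\ge0$ at these points, $s\le2\pi p/N$ and $t\le8s$. Fix one of them. Let $\Phi_n$ be the $n$-particle Fermi sea and $E^0$ its eigenvalue of $K-\mu\hat n$. Since $\langle K\rangle=O(p^3/N^2)$ in this state, (11) gives

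$$
\langle\Phi_n|H|\Phi_n\rangle\le E^0+O(p^4/N^3). \tag{12}
$$

For a lower bound, put $D_*=D(\pi(n+1)/N)$. There are $O(p)$ modes with $D(q)\le2D_*$, and they have $|q|=O(p/N)$. Their contributions to $sK$ and to the pair term have norm $O(p^4/N^3)$.

For any other pair of modes, completing the square shows that the pair term is at least $-\frac14D(q)(n_q+n_{-q})-4s^4$. Here we used $\sin^2q\le D(q)/2$. For $s\le1/4$ these modes keep an energy of at least $D(q)/2\ge D_*$. Since $Ns^4=O(p^4/N^3)$,

$$
H\ge\sum_q\left[\min(D(q),D_*)-\mu\right]n_q-O(p^4/N^3). \tag{13}
$$

Consider the sum in (13). Among states with the particle-number parity of $n$, its lowest state is $\Phi_n$, with energy $E^0$. Every mode energy in that sector has modulus at least $c_1p/N^2$, for an absolute constant $c_1>0$. In the other sector, filling all negative modes gives

$$
E^0+4\sin\frac{\pi n}N\tan\frac\pi{2N}.
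$$

By the min-max principle, the second eigenvalue of $H$ is at least $E^0+c_2p/N^2-O(p^4/N^3)$, with $c_2>0$.

For small $c$ this exceeds (12). The ground state is then unique and has the same translation eigenvalue as $\Phi_n$, namely $(-1)^n$. It must become degenerate between each two consecutive points, which gives $p$ crossings at $t>0$. A rotation by $\pi$ about $z$ gives $p$ more at $t<0$. ∎

### C. Range of the crossings in any dimension

The crossing at the factorizing field is known [10], and Refs. [11] describe it as the last one. We give a short proof of this for (1), in a form that allows disorder, because Sec. IV D needs it. The rotation we use is of the type that relates spin chains to stochastic models [17].

**Theorem 3.** *Let $\Delta=0$. The ground state is nondegenerate if*

$$
g_j|t|>2\sqrt{\eta(1+\eta)}\,\sum_iJ_{ij}\quad\text{for all }j. \tag{14}
$$

*If equality holds for all $j$, there is a simple crossing.*

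*Proof.* Conjugation by $\prod_jZ_j$ reverses $t$, so let $t>0$. Put $X=X'\cos\vartheta+Z'\sin\vartheta$ and $Z=Z'\cos\vartheta-X'\sin\vartheta$, with $\tan\vartheta=\sqrt\eta$. The $X'X'$ terms cancel, and

$$
H=(\eta-1)\sum_{\langle ij\rangle}J_{ij}Z_i'Z_j'-\sin\vartheta\sum_jh_jZ_j'-\sum_jX_j'\Big(h_j\cos\vartheta-\sqrt\eta\sum_iJ_{ij}Z_i'\Big).
$$

Under (14), every single-spin flip in the $Z'$ basis has a strictly negative amplitude. The Perron-Frobenius theorem gives the first claim.

At equality, $H$ is the sum over bonds of $J_{ij}[\eta X_iX_j-Z_iZ_j-\sqrt{\eta(1+\eta)}(X_i+X_j)]$. The bracket has lowest eigenvalue $-1-\eta$, which is attained by the product state $\Psi$ with all $Z_j'=1$. So $|\pm\rangle\propto(1\pm P)\Psi$ are degenerate. With $s=\sin\vartheta$,

$$
\langle X_j\rangle_+-\langle X_j\rangle_-=\frac{2s^{N-1}(1-s^2)}{1-s^{2N}}>0,
$$

so the crossing is simple. ∎

Take the uniform isotropic model at $\Delta=0$ on a periodic $d$-dimensional cubic lattice with even sides. The flux sweep passes through all its crossings exactly when $\Delta_0/J>4\sqrt2\,d$. If the bond is instead normalized as $J(\sigma_i^+\sigma_j^-+{\rm h.c.})$, the threshold is $2\sqrt2\,d$, or about $2.83$, $5.66$ and $8.49$ for $d=1,2,3$. The values $3$ and $6$ found in Ref. [5] match this second normalization. The value suggested there for $d=3$ was about $10$.

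### D. Random couplings

**Theorem 4.** *For every $b\ge1$ there is an $\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$ and $\Delta=0$, let $N$ be arbitrary, and let $J_{j,j+1},g_j\in[1,b]$ be arbitrary. Then the open chain (1) has a degenerate ground state at exactly $N$ real values of $t$, and each is a simple crossing. They satisfy*

$$
t_k=2\sqrt\eta\,[a_k+O(\eta)],
$$

*where the $a_k$ are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal elements $J_{j,j+1}/\sqrt{g_jg_{j+1}}$. The error constant depends only on $b$.*

*Proof.* Up to a constant, (2) has the form (3) with no internal labels and $R_j=0$. Apply the Proposition with $\epsilon=\sqrt\eta$, $k_j=J_j$, $f_j=0$ and $x=t/(2\sqrt\eta)$. It gives exactly $N$ simple crossings in $|t|\le8b\sqrt\eta$, at the stated positions. Outside this interval, (14) holds for $\eta\le1$, so there are no others. ∎

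For uniform couplings $J$ and $g_j=1$, this gives $t_k=4J\sqrt\eta\,[\cos(\pi k/(N+1))+O(\eta)]$. The leading term is that of Ref. [13]. What is new is that the count remains exact for $N\gg1/\eta$, where the error term exceeds the spacing of the crossings.

In this regime disorder moves the crossings but removes none of them. An average over samples can therefore hide oscillations that are present in every sample. The theorem also shows that the continuous symmetry invoked in Ref. [5] is not needed for the crossings.

## V. Conclusion

Interacting tunneling systems with XY couplings can have as many flux-driven crossings as tunneling centers, at arbitrarily large size and fixed coupling strength. The perturbation series for the splitting factorizes exactly at its cuts. This turns the splitting into the determinant of a symmetric tridiagonal matrix that increases with the tunneling amplitude, and its zeros can then be counted.

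The results have clear limits. We have not optimized the constants, so our $\eta_0$ is very small, and the period in Theorem 1 is long, with strongly modulated bonds. In both cases the splitting near the crossings is exponentially small in $N$, so the count alone does not imply an observable signal in a large cluster. For the uniform isotropic model, Theorem 2 gives only of order $N^{1/3}$ crossings and needs a large asymmetry. Whether that model has exactly $N$ crossings at small asymmetry remains open, in one dimension as well as in higher dimensions.

## References

1. W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972); P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. **25**, 1 (1972).
2. P. Strehlow, C. Enss and S. Hunklinger, Phys. Rev. Lett. **80**, 5361 (1998).
3. S. Kettemann, P. Fulde and P. Strehlow, Phys. Rev. Lett. **83**, 4325 (1999).
4. A. Würger, A. Fleischmann and C. Enss, Phys. Rev. Lett. **89**, 237601 (2002).
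5. A. Langari, *Coherent motion in the interaction model of cold glasses*, arXiv:cond-mat/0112015.
6. D. V. Dmitriev, V. Ya. Krivnov, A. A. Ovchinnikov and A. Langari, J. Exp. Theor. Phys. **95**, 538 (2002).
7. R. Toskovic *et al.*, Nat. Phys. **12**, 656 (2016).
8. A. Garg, Europhys. Lett. **22**, 205 (1993); E. Keçecioğlu and A. Garg, arXiv:cond-mat/0003319.
9. H.-C. Kao, Phys. Rev. B **90**, 245435 (2014); S. S. Hegde and S. Vishveshwara, Phys. Rev. B **94**, 115166 (2016); S. Miles *et al.*, arXiv:2610.17198.
10. J. Kurmann, H. Thomas and G. Müller, Physica A **112**, 235 (1982).
11. R. Rossignoli, N. Canosa and J. M. Matera, arXiv:0910.0300; M. Cerezo, R. Rossignoli and N. Canosa, arXiv:1507.07166; N. Canosa, R. Mothe and R. Rossignoli, arXiv:1911.06114.
12. G. Vionnet, B. Kumar and F. Mila, arXiv:1701.08057.
13. I. A. Maceira, F. Mila and M. Müller, arXiv:1912.09689.
14. J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); N. Datta and T. Kennedy, J. Stat. Phys. **108**, 373 (2002); D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004); S. Bravyi, D. DiVincenzo and D. Loss, arXiv:0707.1894.
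15. M. Campanino, D. Ioffe and Y. Velenik, Probab. Theory Relat. Fields **125**, 305 (2003).
16. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).
17. I. Peschel and V. J. Emery, Z. Phys. B **43**, 241 (1981); R. L. Jack, P. Mayer and P. Sollich, arXiv:cond-mat/0601529.
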